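\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2.25cm,right=2.25cm,top=2.2cm,bottom=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bu}{\mathbf u}
\newcommand{\bn}{\mathbf n}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S_k}
\newcommand{\cH}{\mathcal H_k}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\ds}{\,\mathrm d\sigma}
\DeclareMathOperator{\Div}{div}
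\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convergence to equilibrium with possibly degenerate mobility]{Asymptotic separation and convergence to equilibrium\\ for the Cahn--Hilliard equation\\ with possibly degenerate mobility and singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cahn--Hilliard equation with a singular (e.g., logarithmic) potential in two and three dimensions. The mobility is only assumed to be continuous in $[-1,1]$ and positive in $(-1,1)$, so it may vanish at the pure phases at any rate. We prove that every weak solution with finite initial entropy which satisfies an energy inequality stays uniformly away from the pure phases after a finite time. If the potential is analytic, the solution converges in $H^2$ to a single equilibrium, at an algebraic or exponential rate. For the logarithmic potential the entropy condition is necessary for separation, and if the mobility is $(1-\vp^2)^n$, $n\ge1$, the energy inequality can be dropped. In particular, for the classical mobility $1-\vp^2$, every Elliott--Garcke solution with square integrable flux converges to a single equilibrium. We also obtain convergence, with a rate, for the Abels--Garcke--Gr\"un system.
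\end{abstract}

\maketitle

\section{Introduction}

The Cahn--Hilliard equation \cite{CH1,CH2} is the basic continuum model for the demixing of a binary mixture (see \cite{Miranville} for its many applications). Let the mixture fill a bounded domain $\Omega\subset\R^d$, $d\in\{2,3\}$, and let $\vp\in[-1,1]$ be the difference of the two concentrations. The problem reads
\begin{alignat}{2}
&\partial_t\vp+\Div\bJ=0,\qquad \bJ=-m(\vp)\nabla\mu,\qquad \mu=-\Delta\vp+f'(\vp)&\quad&\text{in }\Omega\times(0,\infty),\label{CH}\\
&\partial_\bn\vp=0,\qquad \bJ\cdot\bn=0&&\text{on }\partial\Omega\times(0,\infty),\label{BC}\\
&\vp(0)=\vp_0&&\text{in }\Omega.\label{IC}
\end{alignat}
The thermodynamically relevant choice of the potential $f$ and of the mobility $m$ is
\begin{equation}\label{FH}
f(r)=\frac\theta2\big((1+r)\ln(1+r)+(1-r)\ln(1-r)\big)-\frac{\theta_0}2r^2,\qquad m(r)=1-r^2,
\end{equation}
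with $0<\theta<\theta_0$. This mobility is \emph{degenerate}: it vanishes at the pure phases $\pm1$.

What is known about the longtime behavior depends on $m$. For constant mobility, convergence to a single equilibrium is due to Rybka and Hoffmann \cite{RH} for smooth potentials and to Abels and Wilke \cite{AW} for singular ones. If $m$ is positive in $[-1,1]$, weak solutions exist \cite{BB} and satisfy the energy identity \cite{Sch}. In two dimensions, for smooth $m$, they regularize, separate from the pure phases and converge \cite{CGGG}. In three dimensions global strong solutions are known near energy minimizers \cite{CGGS}.

The closest work to ours is that of Grasselli and Poiatti \cite{GP} (see \cite{GOPW} and \cite[Section 1.1]{CGR} for extensions to other models). They proved that, if $m$ is continuous and positive in $[-1,1]$, every weak solution converges in $H^1(\Omega)$ to a single equilibrium, also when $d=3$. They obtain separation from the pure phases only at the ``good'' times, at which $\|\nabla\mu\|_{L^2(\Omega)}$ is below a fixed threshold.

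For degenerate mobility, weak solutions were constructed by Elliott and Garcke \cite{EG}. They may touch the pure phases, and no bound on $\mu$ is available. Their longtime dynamics is listed as an open problem in \cite[Section 1.1]{CGR}. Related positivity results concern thin film equations, either without a potential \cite{BBD} or with potentials more singular than the logarithmic one \cite{SZ}.

In this paper $m$ is any continuous function on $[-1,1]$ which is positive in $(-1,1)$. We prove the following.
\begin{itemize}[leftmargin=*]
\item Every weak solution with finite initial entropy which satisfies the energy inequality is uniformly separated from $\pm1$ at \emph{all} large times (Theorem \ref{thm:sep}). For the logarithmic potential the entropy condition cannot be weakened (Remark \ref{rem:sharp}).
\item If the potential is analytic, the solution converges to a single equilibrium in $H^2(\Omega)$, with a rate (Theorem \ref{thm:conv}).
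\item For a class of degenerate mobilities which contains \eqref{FH}, both statements hold without assuming any energy inequality.
\end{itemize}
To our knowledge, the first two statements are new for $d=3$ even under the assumptions of \cite{GP}.

As in \cite{GP}, we also consider the Abels--Garcke--Gr\"un (AGG) model \cite{AGG} for two viscous fluids with different densities. There \eqref{CH} is replaced by
\begin{equation}\label{AGG}
\begin{aligned}
&\partial_t(\rho(\vp)\bu)+\Div\big(\bu\otimes(\rho(\vp)\bu+\tfrac{\rho_1-\rho_2}2\bJ)\big)-\Div(\nu(\vp)D\bu)+\nabla\pi=-\Div(\nabla\vp\otimes\nabla\vp),\\
&\Div\bu=0,\qquad\partial_t\vp+\bu\cdot\nabla\vp+\Div\bJ=0,\qquad\bJ=-m(\vp)\nabla(-\Delta\vp+f'(\vp)),
\end{aligned}
\end{equation}
with \eqref{BC} and $\bu=\mathbf0$ on $\partial\Omega$. We show convergence to a single equilibrium, with a rate, for the same class of mobilities (Theorem \ref{thm:AGG}).

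We now outline the proof. The first step is stationary. A state in $H^2(\Omega)$ with zero flux could a priori have regions of pure phase, and a different chemical potential on each component of the remaining set. We show that the blow-up of $f'$ excludes this. We then combine this fact with the entropy estimate of \cite{BF,EG} to find, in every late time interval of given length, an instant at which $\vp$ is uniformly close to an equilibrium. These instants play the role of the good times of \cite{GP}, and they suffice for the \L ojasiewicz--Simon argument in $H^1(\Omega)$.

The main step is to fill the gaps between these instants. Let $\cD$ be the energy dissipation and let $\vp(s)$ be separated from $\pm1$. We show that, for $t-s$ small,
\begin{equation}\label{idea}
\int_s^t\cD(\sigma)\ds\le(1+o(1))\,\cD(s)\int_s^t\Big\|\frac{m(\vp(\sigma))}{m(\vp(s))}\Big\|_{L^\infty(\Omega)}\ds .
\end{equation}
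This replaces the monotonicity of the slope along a convex gradient flow \cite{Brezis}. It needs no lower bound on the mobility after time $s$. If the quotient in \eqref{idea} is close to $1$ for most $\sigma$, then $\cD$ cannot concentrate near $t$. This in turn keeps the quotient close to $1$ on a shorter time scale. An iteration of Campanato type, in the time variable only, then bounds $\vp(t)$ in $H^2(\Omega)$. Finally, the energy inequality is removed by a weak--strong uniqueness lemma, proved by the relative entropy method (cf.\ \cite{Daf}).

Section \ref{sec:pre} contains the assumptions and the notions of solution. The main results are stated in Section \ref{sec:main}, together with four lemmas which are proved in Sections \ref{sec:equil}--\ref{sec:ws}. The theorems on \eqref{CH}--\eqref{IC} are proved in Section \ref{sec:thm}, and the one on the AGG model in Section \ref{sec:AGG}. The Appendix contains two technical lemmas and the existence proof.

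\section{Preliminaries}\label{sec:pre}

\subsection{Notation and functional setting}
Throughout, $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded domain of class $C^2$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of $L^2(\Omega)$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\overline v$ for the mean of $v$. Bold letters denote vector fields and their spaces. We fix $k\in(-1,1)$ and set
\begin{gather*}
W=\{v\in H^2(\Omega):\partial_\bn v=0\},\qquad
\mathbf H^1_\bn=\{\bxi\in\mathbf H^1(\Omega):\bxi\cdot\bn=0\text{ on }\partial\Omega\},\\
\cH=\{v\in H^1(\Omega):|v|\le1,\ \overline v=k\}.
\end{gather*}
The embeddings of $W$ in $W^{1,4}(\Omega)$ and in $C(\overline\Omega)$ are compact. For $w\in W$ with $\overline w=0$,
\begin{equation}\label{interp}
\|w\|_{H^2}\le C\|\Delta w\|,\qquad\|\nabla w\|^2\le\|w\|\|\Delta w\|,\qquad
\|w\|_\infty+\|\nabla w\|_3\le C\|\nabla w\|^{\frac12}\|\Delta w\|^{\frac12}.
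\end{equation}
If $v\in W$, then $\nabla v$ and $\Delta v$ vanish a.e.\ in $\{|v|=1\}$. Integrands containing the factor $\nabla v$ are set to zero there.

We use the standard chain rule $\frac{\mathrm d}{\mathrm dt}\int_\Omega\Phi(\vp)\dx=\langle\partial_t\vp,\Phi'(\vp)\rangle$ for $\vp\in L^2(0,T;H^1(\Omega))\cap H^1(0,T;H^1(\Omega)')$ with values in a compact interval where $\Phi$ is $C^2$, and its analogue for functions of two variables.

Finally, we fix cut-off functions $\chi_n\in C^1_c(-1,1)$ such that
\[
0\le\chi_n\le\chi_{n+1}\le1,\qquad\chi_n(r)=1\ \text{ for }|r|\le1-\tfrac1n,\qquad|\chi_n'(r)|\le\frac C{1-|r|}.
\]

\subsection{Main assumptions}
The following two assumptions are always in force.
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*]
\item\label{A1} $m\in C([-1,1])$ and $m>0$ in $(-1,1)$. We set $m^*=\max m$.
\item\label{A2} $f(r)=F(r)-\frac{\theta_0}2r^2$, where $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $F''\ge\theta$ for some $\theta\in(0,\theta_0)$, and $F'(r)\to\pm\infty$ as $r\to\pm1$.
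\end{enumerate}
The next one is used only to dispense with the energy inequality.
\begin{enumerate}[label=\textnormal{(A\arabic*)},leftmargin=*,start=3]
\item\label{A3} $m\in C^1([-1,1])\cap C^2(-1,1)$, $m(\pm1)=0$, $F\in C^3(-1,1)$, and $mF''$ is bounded.
\end{enumerate}
The energy and the entropy density are
\[
E(v)=\int_\Omega\Big(\frac12|\nabla v|^2+f(v)\Big)\dx,\qquad G(r)=\int_0^r\frac{r-\sigma}{m(\sigma)}\ds\in[0,\infty],\quad r\in[-1,1].
\]
Thus $G''=1/m$ in $(-1,1)$. We say that $\vp_0$ has \emph{finite entropy} if $G(\vp_0)\in L^1(\Omega)$.

\begin{remark}
If $m>0$ in $[-1,1]$, or if $m(r)=(1-r^2)^n$ with $0<n<2$, then $G$ is bounded and every $\vp_0\in\cH$ has finite entropy. The logarithmic potential and $m(r)=(1-r^2)^n$ satisfy \ref{A3} for every $n\ge1$.
\end{remark}

\subsection{Existence of a global weak solution}
We first give a meaning to the relation $\bJ=-m(\vp)\nabla\mu$ at a fixed time.

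\begin{definition}
A pair $(v,\bJ)\in(W\cap\cH)\times\mathbf L^2(\Omega)$ is \emph{admissible} if $\bJ=\mathbf0$ a.e.\ in $\{m(v)=0\}$ and
\begin{equation}\label{flux}
\int_\Omega\frac{\chi(v)}{m(v)}\,\bJ\cdot\bxi\dx=-\big(\Delta v,\Div(\chi(v)\bxi)\big)-\big(\chi(v)f''(v)\nabla v,\bxi\big)
\end{equation}
for all $\chi\in C_c^1(-1,1)$ and $\bxi\in\mathbf H^1_\bn$.
\end{definition}

For an admissible pair, $\mu=-\Delta v+f'(v)$ satisfies $\nabla\mu=-\bJ/m(v)$ in the sense of distributions in the open set $\{x\in\Omega:|v(x)|<1\}$. In particular, $\mu\in H^1(\Omega)$ if $\|v\|_\infty<1$. In that case the convexity of $F$ gives
\begin{equation}\label{convex}
E(z)\ge E(v)+(\mu,z-v)+\frac12\|\nabla(z-v)\|^2-\frac{\theta_0}2\|z-v\|^2\qquad\forall\,z\in\cH.
\end{equation}

\begin{definition}\label{def:weak}
Let $\vp_0\in\cH$. A \emph{weak solution} to \eqref{CH}--\eqref{IC} is a pair
\[
\vp\in C([0,\infty);L^2(\Omega))\cap L^2_{\rm loc}([0,\infty);W),\qquad\bJ\in L^2(0,\infty;\mathbf L^2(\Omega)),
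\]
such that $\vp(0)=\vp_0$ and, for a.e.\ $t>0$, the pair $(\vp(t),\bJ(t))$ is admissible and
\begin{equation}\label{balance}
\langle\partial_t\vp,v\rangle=(\bJ,\nabla v)\qquad\forall\,v\in H^1(\Omega).
\end{equation}
It is an \emph{energy solution} if, in addition, $\vp(t)\in H^1(\Omega)$ for all $t$ and
\begin{equation}\label{EI}
E(\vp(t))+\int_s^t\cD(\sigma)\ds\le E(\vp(s)),\qquad\text{where }\cD=\int_{\{m(\vp)>0\}}\frac{|\bJ|^2}{m(\vp)}\dx,
\end{equation}
for $s=0$ and a.e.\ $s>0$, and for all $t\ge s$.
\end{definition}

We denote by $\cR$ the set of times $s\ge0$ at which $(\vp(s),\bJ(s))$ is admissible. For an energy solution we also require that $\cD(s)<\infty$ and that \eqref{EI} holds for all $t\ge s$. The complement of $\cR$ is a null set. Note that $\|\bJ\|^2\le m^*\cD$ on $\cR$.

\begin{remark}\label{rem:nondeg}
Let $m>0$ in $[-1,1]$. For every $\vp_0\in\cH$ there is a solution with $\vp\in C([0,\infty);H^1(\Omega))\cap L^2_{\rm loc}([0,\infty);W)$, $|\vp|<1$ a.e., and $\mu\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$, which satisfies \eqref{balance} and \eqref{EI} with $\bJ=-m(\vp)\nabla\mu$ (see \cite{BB}, in the form of \cite[Theorem 2.2]{GP}). These are the solutions studied in \cite{GP}. They are energy solutions, since \eqref{flux} follows by integrating $\int_\Omega\chi(\vp)\bxi\cdot\nabla\mu\dx$ by parts.
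\end{remark}

\begin{remark}\label{rem:EG}
Under \ref{A3}, admissibility is equivalent to the identity used by Elliott and Garcke,
\begin{equation}\label{EG}
(\bJ,\bxi)=-\big(\Delta v,\Div(m(v)\bxi)\big)-\big((mf'')(v)\nabla v,\bxi\big)\qquad\forall\,\bxi\in\mathbf H^1_\bn.
\end{equation}
Indeed, take $\chi=\chi_nm$ in \eqref{flux}. The functions $(\chi_nm)'$ are uniformly bounded, so in the limit we get \eqref{EG} with $\int_{\{|v|<1\}}\bJ\cdot\bxi\dx$ on the left. Hence, given \eqref{flux}, identity \eqref{EG} holds if and only if $\bJ=\mathbf0$ a.e.\ in $\{|v|=1\}$. Moreover, \eqref{EG} tested with $\chi(v)\bxi/m(v)$ gives \eqref{flux}. So the solutions in the sense of \cite{EG} whose flux is square integrable on $\Omega\times(0,\infty)$, which is how they are defined in \cite{CGGGR}, are weak solutions in our sense.
\end{remark}

The following result is a variant of \cite{EG} for continuous mobilities. It is proved in the Appendix.

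\begin{theorem}\label{thm:ex}
If $\vp_0\in\cH$ has finite entropy, then problem \eqref{CH}--\eqref{IC} has an energy solution.
\end{theorem}

\section{Main results}\label{sec:main}

\subsection{The Cahn--Hilliard equation with possibly degenerate mobility}
The set of equilibria is
\[
\cS=\{v\in W\cap\cH:\ \|v\|_\infty<1,\ -\Delta v+f'(v)\text{ is constant}\}.
\]
It contains the constant $k$, and it does not depend on $m$. We write $\dist(v,\cS)$ for the distance in the norm $\|\cdot\|_{H^1}+\|\cdot\|_\infty$. Our first lemma shows that the degeneracy creates no further stationary states in $W$.

\begin{lemma}\label{lem:equil}
There is $\delta\in(0,\frac13)$, depending only on $f$ and $k$, such that
\begin{equation}\label{delta}
\|v\|_\infty\le1-3\delta\qquad\forall\,v\in\cS,
\end{equation}
and $\cS$ is compact in $H^1(\Omega)$. Moreover, for all $R,\ve>0$ there is $\eta>0$ such that every admissible pair with $\|\Delta v\|\le R$ and $\|\bJ\|\le\eta$ satisfies $\dist(v,\cS)\le\ve$.
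\end{lemma}

From now on $\delta$ is this constant. The second lemma provides good times in every late interval.

\begin{lemma}\label{lem:good}
Let $(\vp,\bJ)$ be a weak solution whose initial datum has finite entropy. Let $h\in(0,1]$, and let $Z\in L^1(0,\infty)$ satisfy $\|\bJ\|^2\le CZ$ on $\cR$. Then for every $t\ge0$ there is $s(t)\in\cR\cap(t,t+h)$ such that
\[
Z(s(t))\le\frac3h\int_t^{t+h}Z\ds,\qquad\lim_{t\to\infty}\dist(\vp(s(t)),\cS)=0.
\]
\end{lemma}

The third lemma is the core of the paper. It says that separation persists for a fixed time.

\begin{lemma}\label{lem:persist}
There are $\tau_*\in(0,1]$ and $C_*>0$, depending only on $\Omega$, $m$, $f$ and $k$, with the following property. Let $(\vp,\bJ)$ be an energy solution, and let $s_0\in\cR$ satisfy $\|\vp(s_0)\|_\infty\le1-2\delta$ and $\cD(s_0)\le1$. Then, for every $t\in[s_0,s_0+\tau_*]$,
\[
\vp(t)\in W,\qquad\|\vp(t)\|_\infty\le1-\delta,\qquad\|\vp(t)-\vp(s_0)\|_{H^2}\le C_*(t-s_0)^{\frac14}\cD(s_0)^{\frac12}.
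\]
\end{lemma}

The last lemma is a weak--strong uniqueness principle.

\begin{lemma}\label{lem:ws}
Assume \ref{A3}. Let $(\vp,\bJ)$ and $(\psi,\widetilde\bJ)$ be weak solutions with the same initial datum. If $\psi\in L^\infty(0,T;W)$ and $\|\psi(t)\|_\infty\le1-\delta$ for $t\in[0,T]$, then $\vp=\psi$ on $[0,T]$.
\end{lemma}

We can now state the main results. The first one does not require analyticity.

\begin{theorem}\label{thm:sep}
Assume \ref{A1}--\ref{A2}, let $\vp_0\in\cH$ have finite entropy, and let $(\vp,\bJ)$ be a weak solution to \eqref{CH}--\eqref{IC}. Suppose that it is an energy solution, or that \ref{A3} holds. Then there is $T>0$ such that
\[
\vp(t)\in W\quad\text{and}\quad\|\vp(t)\|_\infty\le1-\delta\qquad\forall\,t\ge T,
\]
and $\dist_{H^2(\Omega)}(\vp(t),\cS)\to0$ as $t\to\infty$.
\end{theorem}

For $\vartheta\in(0,\frac12)$ we set $\kappa(t)=(1+t)^{-\vartheta/(1-2\vartheta)}$. For $\vartheta=\frac12$ we set $\kappa(t)=e^{-\lambda t}$ with a suitable $\lambda>0$.

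\begin{theorem}\label{thm:conv}
Under the assumptions of Theorem \ref{thm:sep}, let $F$ be real analytic in $(-1,1)$. Then there are $\vp_\infty\in\cS$ and $C,T>0$ such that
\[
\|\vp(t)-\vp_\infty\|_{H^2(\Omega)}\le C\kappa(t)\qquad\forall\,t\ge T,
\]
where $\vartheta\in(0,\frac12]$ is the \L ojasiewicz exponent of $\vp_\infty$ given by Proposition \ref{prop:LS}.
\end{theorem}

\begin{remark}
By Remark \ref{rem:nondeg}, Theorem \ref{thm:conv} contains \cite[Theorem 3.5]{GP}. By Remark \ref{rem:EG}, for the classical pair \eqref{FH} both theorems apply to every $\vp_0\in\cH$ and every Elliott--Garcke solution with square integrable flux. Under \ref{A3}, Lemma \ref{lem:ws} also shows that $\vp(T+\cdot)$ is the only weak solution starting from $\vp(T)$, for $T$ large.
\end{remark}

\begin{remark}\label{rem:sharp}
Suppose that $(1-r^2)F''(r)$ is bounded, as for the logarithmic potential. If $\vp_0$ has infinite entropy, then any weak solution satisfies $\|\vp(t)\|_\infty=1$ for all $t\ge0$. Indeed, Lemma \ref{lem:LV} gives $\int_\Omega F''(\vp)|\nabla\vp|^2\dx\le C\|\Delta\vp\|$, so identity \eqref{entid} below forces $\int_\Omega G(\vp(t))\dx=\infty$. Hence the entropy condition in Theorem \ref{thm:sep} is also necessary. We do not study the limit of solutions with infinite entropy, nor potentials with bounded derivative.
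\end{remark}

\subsection{The Abels--Garcke--Gr\"un system with possibly degenerate mobility}
Let $\nu\in C([-1,1])$ be positive and let $\rho(r)=\frac{1+r}2\rho_1+\frac{1-r}2\rho_2$, with $\rho_1,\rho_2>0$. We set
\[
E_{\rm tot}=E(\vp)+\frac12\int_\Omega\rho(\vp)|\bu|^2\dx,\qquad\cD_{\rm tot}=\cD+\int_\Omega\nu(\vp)|D\bu|^2\dx .
\]
We call $(\bu,\vp,\bJ)$ an \emph{energy solution} to \eqref{AGG} if the following hold.
\begin{itemize}[leftmargin=*]
\item The field $\bu\in C_{\rm w}([0,\infty);\mathbf L^2(\Omega))\cap L^2(0,\infty;\mathbf H^1_0(\Omega))$ is divergence free and is a weak solution of the momentum equation.
\item The pair $(\vp,\bJ)$ satisfies all the conditions of Definition \ref{def:weak}, with $\bJ+\vp\bu$ in place of $\bJ$ in \eqref{balance}, and with $E_{\rm tot}$ and $\cD_{\rm tot}$ in \eqref{EI}.
\end{itemize}
For non-degenerate mobility these include the solutions of \cite{ADG} studied in \cite{GP}. For degenerate mobility the notion is modeled on \cite{ADG2}, where existence is proved for a regular potential. We do not address existence for \eqref{AGG} here.

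\begin{theorem}\label{thm:AGG}
Assume \ref{A1}--\ref{A2} with $F$ real analytic in $(-1,1)$, and let $\vp_0\in\cH$ have finite entropy. For every energy solution to \eqref{AGG} there are $\vp_\infty\in\cS$ and $C>0$ such that
\[
\|\bu(t)\|+\|\vp(t)-\vp_\infty\|_{H^1(\Omega)}\le C\kappa(t)\qquad\forall\,t\ge0,
\]
with $\vartheta$ as in Theorem \ref{thm:conv}.
\end{theorem}

\section{Proof of Lemma \ref{lem:equil}}\label{sec:equil}

\textbf{Step 1. Pairs with zero flux.}
Let $(v,\mathbf0)$ be admissible. We show that $v\in\cS$. Since $v$ is continuous, $\Omega$ is connected and $|\overline v|<1$, the open set $\{x\in\Omega:|v(x)|<1\}$ is not empty. Let $U$ be one of its components. There is $c\in\R$ such that
\begin{equation}\label{onU}
-\Delta v=c-f'(v)\qquad\text{a.e.\ in }U.
\end{equation}
By \ref{A2} we can choose $a\in(0,1)$ such that
\begin{equation}\label{choicea}
f'>c\ \text{ in }(a,1),\qquad f'<c\ \text{ in }(-1,-a).
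\end{equation}
We have $|v|=1$ on $\partial U\cap\Omega$, so $\chi_n(v)$ vanishes near this set. Hence $z_n=\mathbf 1_U\,\chi_n(v)(v-a)^+$ belongs to $H^1(\Omega)$. Using $(-\Delta v,z_n)=(\nabla v,\nabla z_n)$ and \eqref{onU}, we find
\[
\int_U(c-f'(v))\chi_n(v)(v-a)^+\dx\ge\int_U\chi_n'(v)(v-a)^+|\nabla v|^2\dx.
\]
The right-hand side tends to $0$ by Lemma \ref{lem:LV}. The left-hand side is nonincreasing in $n$, and it is negative for large $n$ unless the open set $U\cap\{v>a\}$ is empty. Therefore $v\le a$ in $U$. In the same way $v\ge-a$ in $U$. It follows that $\partial U\cap\Omega=\emptyset$, that is, $U=\Omega$. Thus $v\in\cS$ and $\|v\|_\infty\le a$.

\textbf{Step 2. Uniform bounds.}
Let $v\in\cS$ and $c=-\Delta v+f'(v)$. Testing with $v-k$ gives
\[
\int_\Omega F'(v)(v-k)\dx\le\theta_0\int_\Omega v(v-k)\dx\le\theta_0|\Omega|.
\]
Considering the cases $|r|\ge\frac{1+|k|}2$ and $|r|<\frac{1+|k|}2$, we see that $|F'(r)|\le c_1F'(r)(r-k)+c_2$ in $(-1,1)$, with $c_1,c_2>0$ depending only on $F$ and $k$. Hence $c=\overline{f'(v)}$ is bounded in terms of $f$ and $k$. So one number $a$ satisfies \eqref{choicea} for all $v\in\cS$, and Step 1 yields \eqref{delta}. The equation then shows that $\cS$ is bounded in $H^2(\Omega)$ and closed in $H^1(\Omega)$. Thus it is compact in $H^1(\Omega)$.

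\textbf{Step 3. Stability.}
If the last assertion fails, there are admissible pairs with $\|\Delta v_j\|\le R$, $\|\bJ_j\|\to0$ and $\dist(v_j,\cS)>\ve$. Along a subsequence, $v_j\to v$ weakly in $H^2(\Omega)$ and strongly in $W^{1,4}(\Omega)\cap C(\overline\Omega)$. Then $\Div(\chi(v_j)\bxi)\to\Div(\chi(v)\bxi)$ in $L^2(\Omega)$, and we can pass to the limit in \eqref{flux}. So $(v,\mathbf0)$ is admissible, and $v\in\cS$ by Step 1. This is a contradiction.\qed

\section{Proof of Lemma \ref{lem:good}}\label{sec:good}

\textbf{Step 1. The entropy identity.}
We claim that every weak solution, whatever its initial entropy, satisfies
\begin{equation}\label{entid}
\int_\Omega G(\vp(t))\dx+\int_s^t\Big(\|\Delta\vp\|^2+\int_\Omega F''(\vp)|\nabla\vp|^2\dx\Big)\ds=\int_\Omega G(\vp(s))\dx+\theta_0\int_s^t\|\nabla\vp\|^2\ds
\end{equation}
for all $0\le s\le t$, as an identity in $[0,\infty]$.

Define $G_n\in C^2([-1,1])$ by $G_n''=\chi_n/m$ and $G_n(0)=G_n'(0)=0$. Then $G_n$ increases to $G$. By the chain rule, \eqref{balance}, and \eqref{flux} with $\bxi=\nabla\vp$,
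\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega G_n(\vp)\dx=-\int_\Omega\chi_n(\vp)\big(|\Delta\vp|^2+(F''(\vp)-\theta_0)|\nabla\vp|^2\big)\dx-\int_\Omega\chi_n'(\vp)|\nabla\vp|^2\Delta\vp\dx.
\]
By Lemma \ref{lem:LV}, the last integral is bounded by $C\|\Delta\vp\|^2$ and tends to $0$ for a.e.\ time. We integrate over $(s,t)$ and use dominated convergence for this term and monotone convergence for the others. This proves \eqref{entid}.

Since $\|\nabla\vp\|^2\le|\Omega|^{1/2}\|\Delta\vp\|$, setting $\Lambda=\theta_0^2|\Omega|/2$ we deduce
\begin{equation}\label{entineq}
\int_\Omega G(\vp(t))\dx+\frac12\int_s^t\|\Delta\vp\|^2\ds\le\int_\Omega G(\vp(s))\dx+\Lambda(t-s).
\end{equation}

\textbf{Step 2. A uniform bound.}
By Chebyshev's inequality, given two nonnegative integrable functions on an interval, there is a point of $\cR$ in that interval where each of them is at most three times its mean. We use this fact three times.

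Call $s$ \emph{separated} if $\|\vp(s)\|_\infty\le1-\delta$. For $t\ge\int_\Omega G(\vp_0)\dx$, inequality \eqref{entineq} gives $\int_t^{2t}\|\Delta\vp\|^2\ds\le(2+4\Lambda)t$. Hence there is $s\in\cR\cap(t,2t)$ with
\[
\|\Delta\vp(s)\|^2\le6+12\Lambda,\qquad\|\bJ(s)\|^2\le\frac3t\int_0^\infty\|\bJ\|^2\ds.
\]
By Lemma \ref{lem:equil}, $s$ is separated if $t$ is large. So there are arbitrarily large separated times.

If $s$ is separated, then \eqref{entineq} yields
\[
\int_s^{s+3}\|\Delta\vp\|^2\ds\le M:=2|\Omega|\max_{|r|\le1-\delta}G(r)+6\Lambda .
\]
Hence there is $s'\in\cR\cap(s+1,s+2)$ with $\|\Delta\vp(s')\|^2\le3M$ and $\|\bJ(s')\|^2\le3\int_s^\infty\|\bJ\|^2\ds$. Since $M$ does not depend on $s$, Lemma \ref{lem:equil} shows that $s'$ is separated whenever $s$ exceeds a fixed threshold. By induction we get a sequence of separated times with gaps in $(1,2)$. Consequently
\[
M':=\sup_{t\ge0}\int_t^{t+1}\|\Delta\vp\|^2\ds<\infty.
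\]

\textbf{Step 3. Conclusion.}
Choose $s(t)\in\cR\cap(t,t+h)$ with $\|\Delta\vp(s(t))\|^2\le3M'/h$ and $Z(s(t))\le\frac3h\int_t^{t+h}Z\ds$. Then $\|\bJ(s(t))\|\to0$ as $t\to\infty$, and Lemma \ref{lem:equil} applies.\qed

\section{Proof of Lemma \ref{lem:persist}}\label{sec:persist}

In this section all constants depend only on $\Omega$, $m$, $f$ and $k$. We set
\[
K=\frac{m^*}{\min_{|r|\le1-\delta}m(r)}\ge1,\qquad\tau_0=\min\Big\{1,\frac1{50\,\theta_0^2m^*}\Big\}.
\]

\textbf{Step 1. An elliptic estimate.}
Let $(v_i,\bJ_i)$, $i=1,2$, be admissible with $\|v_i\|_\infty\le1-\delta$, and let $w=v_1-v_2$. Then
\[
\|\Delta w\|^2=(\nabla\mu_1-\nabla\mu_2,\nabla w)+(f'(v_1)-f'(v_2),\Delta w).
\]
Since $\|\nabla\mu_i\|\le C\|\bJ_i\|$ and $f'$ is Lipschitz in $[-1+\delta,1-\delta]$, we get
\begin{equation}\label{ell}
\|v_1-v_2\|_{H^2}^2\le C(\|\bJ_1\|+\|\bJ_2\|)\|\nabla(v_1-v_2)\|+C\|\nabla(v_1-v_2)\|^2.
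\end{equation}
Taking $(v_2,\bJ_2)=(k,\mathbf0)$ and using $\|\nabla v_1\|^2\le|\Omega|^{1/2}\|\Delta v_1\|$, we also find
\begin{equation}\label{ell2}
\|v_1\|_{H^2}\le C(1+\|\bJ_1\|).
\end{equation}

\textbf{Step 2. Estimates starting from a separated time.}
Let $s\in\cR$ with $\|\vp(s)\|_\infty\le1-\delta$, and let $0<t-s\le\tau_0$. We set
\[
w=\vp(t)-\vp(s),\qquad y=\int_s^t\cD\ds,\qquad Q(\sigma,s)=\Big\|\frac{m(\vp(\sigma))}{m(\vp(s))}\Big\|_\infty\le K.
\]
By \eqref{balance} and the Cauchy--Schwarz inequality, for every $v\in H^1(\Omega)$,
\begin{equation}\label{dual}
|(w,v)|\le y^{\frac12}\Big(\int_s^t\!\!\int_\Omega m(\vp(\sigma))|\nabla v|^2\dx\ds\Big)^{\frac12}\le\big(m^*(t-s)y\big)^{\frac12}\|\nabla v\|.
\end{equation}
From \eqref{EI} and \eqref{convex} we have
\[
2y+\|\nabla w\|^2\le2|(\mu(s),w)|+\theta_0\|w\|^2 .
\]
Recall that $\cD(s)=\int_\Omega m(\vp(s))|\nabla\mu(s)|^2\dx$. Using \eqref{dual} with $v=\mu(s)$ and with $v=w$, we obtain
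\[
2|(\mu(s),w)|\le y+\cD(s)\int_s^tQ(\sigma,s)\ds,\qquad\theta_0\|w\|^2\le\frac12\|\nabla w\|^2+\frac12\theta_0^2m^*(t-s)y .
\]
This gives the precise form of \eqref{idea},
\begin{equation}\label{key}
0.99\int_s^t\cD\ds+\frac12\|\nabla(\vp(t)-\vp(s))\|^2\le\cD(s)\int_s^tQ(\sigma,s)\ds .
\end{equation}
In particular,
\begin{equation}\label{crude}
\int_s^t\cD\ds+\|\nabla(\vp(t)-\vp(s))\|^2\le2K(t-s)\cD(s).
\end{equation}

Next, \eqref{entineq} and the convexity of $G$ give
\[
\frac12\int_s^t\|\Delta\vp\|^2\ds\le\Lambda(t-s)+|(G'(\vp(s)),w)|.
\]
By \eqref{ell2}, $\|\nabla G'(\vp(s))\|\le C(1+\cD(s)^{1/2})$. Hence \eqref{dual} and \eqref{crude} bound the right-hand side by $C(t-s)(1+\cD(s))$. We combine this bound with the last inequality in \eqref{interp}, with \eqref{ell2}, and with \eqref{crude} applied on $(s,\sigma)$. The result is
\begin{equation}\label{Linf}
\int_s^t\|\vp(\sigma)-\vp(s)\|_\infty^4\ds\le C(t-s)^2\,\cD(s)\,(1+\cD(s)).
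\end{equation}

\textbf{Step 3. The iteration.}
By uniform continuity there is $\ve\in(0,\delta/2]$ such that
\[
m(a)\le1.05\,m(b)\qquad\text{if }|a|,|b|\le1-\delta\text{ and }|a-b|\le4\ve.
\]
Let $\tau_*\le\tau_0$ be a small constant, chosen below. Fix $\tau\in(0,\tau_*]$ and $t=s_0+\tau$, and set
\[
q=0.7,\qquad\tau_n=2^{-n}\tau,\qquad t_n=t-\tau_n,\qquad y_n=\int_{t_n}^t\cD\ds,\qquad\cD_0=\cD(s_0)\le1.
\]
What matters about $q$ is that $2q^2<1$. Define
\[
\mathcal G=\{s\in\cR\cap[s_0,t):\ \|\vp(s)-\vp(s_0)\|_\infty\le2\ve\}.
\]
Step 2 applies to every $s\in\mathcal G$, and $Q(\sigma,s)\le1.05$ for $\sigma,s\in\mathcal G$. We construct times $s_n\in\mathcal G\cap(t_{n-1},t_n)$, $n\ge1$, such that
\begin{equation}\label{ind}
y_n\le2Kq^n\tau\cD_0,\qquad\cD(s_n)\le5K(2q)^n\cD_0\qquad\forall\,n\ge0.
\end{equation}
For $n=0$ this follows from \eqref{crude}. Suppose that $s_0,\dots,s_n$ have been chosen and that \eqref{ind} holds up to the index $n$. Note that $t-s_j\le\min\{2\tau_j,\tau\}$.

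For $j<n$ let $w_j=\vp(s_{j+1})-\vp(s_j)$. By \eqref{crude} and \eqref{ind}, $\|\nabla w_j\|^2\le Cq^j\tau\cD_0$. Then \eqref{ell} gives
\[
\|w_j\|_{H^2}^2\le C\big((2q)^j\cD_0\big)^{\frac12}\big(q^j\tau\cD_0\big)^{\frac12}+Cq^j\tau\cD_0\le C(2q^2)^{\frac j2}\tau^{\frac12}\cD_0 .
\]
Summing the resulting geometric series, we get
\begin{equation}\label{tele}
\|\vp(s_n)-\vp(s_0)\|_{H^2}\le C_*\tau^{\frac14}\cD_0^{\frac12},
\end{equation}
with $C_*$ independent of $n$ and $\tau$. For $\tau_*$ small, this implies $\|\vp(s_n)-\vp(s_0)\|_\infty\le\ve$.

Consider the set of bad times $B_n=(t_n,t)\setminus\mathcal G$. For a.e.\ $\sigma\in B_n$ we have $\|\vp(\sigma)-\vp(s_n)\|_\infty>\ve$. So \eqref{Linf} with $s=s_n$ and \eqref{ind} give
\[
|B_n|\le C\ve^{-4}\tau_n^2(2q)^{2n}=C\ve^{-4}(2q^2)^n\tau\,\tau_n\le\frac{\tau_n}{50K},
\]
provided that $\tau_*$ is small. The two smallness conditions on $\tau_*$ do not depend on $n$, and $\tau_*$ is now fixed.

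The set $A_n=\mathcal G\cap(t_n,t_{n+1})$ therefore has measure $|A_n|\ge0.48\,\tau_n$. For each $s\in A_n$, inequality \eqref{key} yields
\[
0.99\,y_{n+1}\le0.99\int_s^t\cD\ds\le\cD(s)\big(1.05\,\tau_n+K|B_n|\big)\le1.07\,\tau_n\cD(s).
\]
Integrating over $s\in A_n$, we obtain $0.99\cdot0.48\,y_{n+1}\le1.07\,(y_n-y_{n+1})$. Hence
\[
y_{n+1}\le\frac{1.07}{1.5452}\,y_n\le q\,y_n .
\]
Finally, we choose $s_{n+1}\in A_n$ with $\cD(s_{n+1})\le y_n/|A_n|\le5K(2q)^{n}\cD_0$. This proves \eqref{ind} for $n+1$.

Since $s_n\to t$, we have $\vp(s_n)\to\vp(t)$ in $L^2(\Omega)$. Passing to the limit in \eqref{tele}, we find $\vp(t)\in W$ and the asserted $H^2$ bound. Moreover, $\|\vp(t)\|_\infty\le1-2\delta+\ve\le1-\delta$.\qed

\section{Proof of Lemma \ref{lem:ws}}\label{sec:ws}

Let $w=\vp-\psi$, so that $\overline w=0$, and let $\widetilde\mu=-\Delta\psi+f'(\psi)$. Then $\nabla\widetilde\mu=-\widetilde\bJ/m(\psi)\in L^2(0,T;\mathbf L^2(\Omega))$. The common initial datum has finite entropy. By \eqref{entid} and the chain rule, the relative entropy
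\[
H=\int_\Omega\big(G(\vp)-G(\psi)-G'(\psi)w\big)\dx\ge\frac{\|w\|^2}{2m^*}
\]
is absolutely continuous on $[0,T]$, with $H(0)=0$ and
\[
H'=-\|\Delta\vp\|^2-\int_\Omega f''(\vp)|\nabla\vp|^2\dx-\Big(\bJ,\frac{\nabla\psi}{m(\psi)}\Big)-\Big(\widetilde\bJ,\nabla\frac w{m(\psi)}\Big).
\]
We set
\[
a=\frac{m(\vp)}{m(\psi)},\qquad e=a-1-\frac{m'(\psi)}{m(\psi)}\,w,\qquad\mathbf Z=\nabla\vp-a\nabla\psi=\nabla w-(a-1)\nabla\psi\in\mathbf H^1_\bn.
\]
By \eqref{EG} with $\bxi=\nabla\psi/m(\psi)$, the first three terms of $H'$ add up to
\[
-(\Delta\vp,\Div\mathbf Z)-\int_\Omega f''(\vp)\nabla\vp\cdot\mathbf Z\dx.
\]
The last term of $H'$ equals
\[
(\nabla\widetilde\mu,\mathbf Z+e\nabla\psi)=(\Delta\psi,\Div\mathbf Z)+(f''(\psi)\nabla\psi,\mathbf Z)+(\nabla\widetilde\mu,e\nabla\psi).
\]
Therefore
\begin{equation}\label{rel}
H'+\|\Delta w\|^2=\big(\Delta w,\Div((a-1)\nabla\psi)\big)-\int_\Omega\big(f''(\vp)\nabla\vp-f''(\psi)\nabla\psi\big)\cdot\mathbf Z\dx+(\nabla\widetilde\mu,e\nabla\psi).
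\end{equation}

Let $P=|\nabla w|+|w||\nabla\psi|$. Almost everywhere we have
\[
|a-1|\le C|w|,\qquad|e|\le Cw^2,\qquad|\nabla a|\le CP,\qquad-\big(f''(\vp)\nabla\vp-f''(\psi)\nabla\psi\big)\cdot\mathbf Z\le CP^2 .
\]
Where $|\vp|\le1-\delta/2$, these bounds follow from Taylor's formula, since $m\in C^2(-1,1)$ and $f\in C^3(-1,1)$. Elsewhere $|w|\ge\delta/2$, so that $|\nabla\vp|+|\nabla\psi|\le CP$. There the bounds follow from the boundedness of $m$, $m'$ and $af''(\vp)$, and from $-f''(\vp)|\nabla\vp|^2\le\theta_0|\nabla\vp|^2$.

By \eqref{interp}, $N:=\|w\|_\infty+\|\nabla w\|_3\le C\|w\|^{1/4}\|\Delta w\|^{3/4}$ and $\|w\|_6^2\le C\|w\|\|\Delta w\|$. Since $\psi$ is bounded in $H^2(\Omega)$, H\"older's inequality bounds the right-hand side of \eqref{rel} by
\[
CN\|\Delta w\|+CN^2+C\|\nabla\widetilde\mu\|\,\|w\|_6^2\le\|\Delta w\|^2+C(1+\|\nabla\widetilde\mu\|^2)\|w\|^2 .
\]
Thus $H'\le C(1+\|\nabla\widetilde\mu\|^2)H$, and Gronwall's lemma gives $H=0$ on $[0,T]$.\qed

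\section{Proof of Theorems \ref{thm:sep} and \ref{thm:conv}}\label{sec:thm}

\subsection{Reduction to energy solutions}
Assume \ref{A3} and let $(\vp,\bJ)$ be a weak solution. We apply Lemma \ref{lem:good} with $h=\tau_*/2$ and $Z=\|\bJ\|^2$. For every large $t$ it provides $s_0\in\cR\cap(t-\tau_*/2,t)$ with $\|\vp(s_0)\|_\infty\le1-2\delta$ and with $\|\bJ(s_0)\|$ so small that $\cD(s_0)\le1$.

Let $(\psi,\widetilde\bJ)$ be an energy solution with initial datum $\vp(s_0)$, given by Theorem \ref{thm:ex}. We may set $\widetilde\bJ(0)=\bJ(s_0)$. Then Lemma \ref{lem:persist} applies to $\psi$ at time $0$, and Lemma \ref{lem:ws} gives $\vp(s_0+\cdot)=\psi$ on $[0,\tau_*]$. The fluxes coincide as well, by \eqref{EG}.

Hence, for every large $t$, the solution $\vp$ satisfies \eqref{EI} within $[t,t+\tau_*/2]$, from almost every starting time. Adding these inequalities over overlapping intervals, we see that $(\vp,\bJ)(T_0+\cdot)$ is an energy solution for a.e.\ large $T_0$. Its initial datum has finite entropy by \eqref{entineq}.

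It is therefore enough to consider energy solutions. For these $\cD\in L^1(0,\infty)$, and we set $Y(t)=\int_t^\infty\cD\ds$.

\subsection{Proof of Theorem \ref{thm:sep}}
We apply Lemma \ref{lem:good} with $h=\tau_*$ and $Z=\cD$. For every $t\ge1$ we get $s\in\cR\cap(t-\tau_*,t)$ such that $\cD(s)\le CY(t-1)$, and $\dist(\vp(s),\cS)\to0$ as $t\to\infty$. For large $t$, Lemma \ref{lem:persist} applies at $s$ and gives
\[
\vp(t)\in W,\qquad\|\vp(t)\|_\infty\le1-\delta,\qquad\|\vp(t)-\vp(s)\|_{H^2}\le CY(t-1)^{\frac12}.
\]
For $v\in\cS$, we use \eqref{ell} for the pairs $(\vp(s),\bJ(s))$ and $(v,\mathbf0)$ and obtain
\begin{equation}\label{smooth}
\|\vp(t)-v\|_{H^2}\le C\big(Y(t-1)^{\frac12}+\|\vp(s)-v\|_{H^1}\big)\le C\big(Y(t-1)^{\frac12}+\|\vp(t)-v\|_{H^1}\big).
\end{equation}
The first inequality shows that $\dist_{H^2(\Omega)}(\vp(t),\cS)\to0$.\qed

\subsection{Proof of Theorem \ref{thm:conv}}
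We use the \L ojasiewicz--Simon inequality of \cite[Proposition 6.1]{AW} (see also \cite[Proposition 6.1]{GP}), in the following form.

\begin{proposition}\label{prop:LS}
Let $F$ be real analytic in $(-1,1)$ and let $v_*\in\cS$. There are $\vartheta\in(0,\frac12]$ and $\eta,C>0$ such that
\[
|E(v)-E(v_*)|^{1-\vartheta}\le C\|\mu-\overline\mu\|_{H^1(\Omega)'},\qquad\mu=-\Delta v+f'(v),
\]
for all $v\in W\cap\cH$ with $\|v\|_\infty\le1-\delta$ and $\|v-v_*\|_{H^1}<\eta$.
\end{proposition}

\textbf{Step 1. Decay of the dissipation.}
The function $E(\vp(\cdot))$ is nonincreasing on $\cR$ and bounded from below. Let $E_\infty$ be its limit along $\cR$. By \eqref{EI},
\begin{equation}\label{tail}
Y(s)\le E(\vp(s))-E_\infty\qquad\forall\,s\in\cR.
\end{equation}
Let $s_n\in\cR\cap(n,n+1)$ be given by Lemma \ref{lem:good} with $h=1$ and $Z=\cD$. By Lemma \ref{lem:equil}, the sequence $\vp(s_n)$ is precompact in $H^1(\Omega)$ and $\|\vp(s_n)\|_\infty\le1-\delta$ for large $n$. Its limit points form a compact set $\omega\subset\cS$ on which $E=E_\infty$.

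We cover $\omega$ by finitely many of the balls of Proposition \ref{prop:LS} centered in $\omega$. Let $\vartheta$ be the smallest of their exponents and let $p=2(1-\vartheta)\in[1,2)$. For large $n$, $\vp(s_n)$ lies in one of the balls and $|E(\vp(s_n))-E_\infty|\le1$. Hence
\begin{equation}\label{LSn}
|E(\vp(s_n))-E_\infty|^p\le C\|\nabla\mu(s_n)\|^2\le C\cD(s_n)\le C\big(Y(n)-Y(n+1)\big).
\end{equation}
Together with \eqref{tail}, this gives $Y(n+1)^p\le C(Y(n)-Y(n+1))$. By Lemma \ref{lem:decay},
\begin{equation}\label{decay}
Y(t)^{\frac1{2p}}+\int_t^\infty\cD^{\frac12}\ds\le C\kappa(t)\qquad\forall\,t\ge0.
\end{equation}

\textbf{Step 2. Convergence in $H^1(\Omega)$.}
We have $\|\partial_t\vp\|_{H^1(\Omega)'}\le C\cD^{1/2}$. By \eqref{decay}, $\vp(t)$ has a limit $\vp_\infty$ in $H^1(\Omega)'$, and $w(t)=\vp(t)-\vp_\infty$ satisfies $\|w(t)\|_{H^1(\Omega)'}\le C\kappa(t)$. In particular $\omega=\{\vp_\infty\}$, so in Step 1 we may take $\vartheta$ to be the exponent of $\vp_\infty$.

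For large $t$ let $n=\lfloor t\rfloor-1$, so that $s_n<t$. By \eqref{EI}, \eqref{LSn} and \eqref{decay},
\[
E(\vp(t))-E_\infty\le E(\vp(s_n))-E_\infty\le CY(n)^{\frac1p}\le C\kappa(t)^2 .
\]
The chemical potential of $\vp_\infty$ is constant and $\overline w=0$. Thus \eqref{convex} with $v=\vp_\infty$ gives
\begin{equation}\label{H1}
\frac12\|\nabla w(t)\|^2\le E(\vp(t))-E_\infty+\frac{\theta_0}2\|w(t)\|^2\le C\kappa(t)^2+C\kappa(t)\|\nabla w(t)\|.
\end{equation}
Hence $\|w(t)\|_{H^1}\le C\kappa(t)$.

\textbf{Step 3. Convergence in $H^2(\Omega)$.}
Since $p\ge1$, \eqref{decay} gives $Y(t-1)^{1/2}\le C\kappa(t)$. We conclude by taking $v=\vp_\infty$ in \eqref{smooth}.\qed

\section{The Abels--Garcke--Gr\"un system with possibly degenerate mobility}\label{sec:AGG}

\begin{proof}[Proof of Theorem \ref{thm:AGG}]
In Step 1 of Section \ref{sec:good}, the convective term contributes
\[
(\vp\bu,\nabla G_n'(\vp))=(\bu,\nabla\Phi_n(\vp))=0,\qquad\text{where }\Phi_n'(r)=rG_n''(r).
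\]
So \eqref{entid} is unchanged. The rest of Section \ref{sec:good} does not use \eqref{balance}. Hence Lemma \ref{lem:good} remains valid.

We now repeat Steps 1 and 2 of the proof of Theorem \ref{thm:conv}, which do not rely on Lemma \ref{lem:persist}. We take $Z=\cD_{\rm tot}$ and $Y(t)=\int_t^\infty\cD_{\rm tot}\ds$, and we let $E_\infty$ be the limit of $E_{\rm tot}$ along $\cR$. Then \eqref{tail} holds for $E_{\rm tot}$.

The inequalities of Korn and Poincar\'e give $\|\bu\|^2\le C\cD_{\rm tot}$. So $\|\bu(s_n)\|\to0$, and again $E=E_\infty$ on $\omega$. For large $n$, in place of \eqref{LSn} we get
\[
(E_{\rm tot}(s_n)-E_\infty)^p\le C|E(\vp(s_n))-E_\infty|^p+C\|\bu(s_n)\|^{2p}\le C\cD_{\rm tot}(s_n)\le C\big(Y(n)-Y(n+1)\big).
\]
Thus \eqref{decay} holds for $\cD_{\rm tot}$, and $E_{\rm tot}(t)-E_\infty\le C\kappa(t)^2$. Moreover,
\[
\|\partial_t\vp\|_{H^1(\Omega)'}\le\|\bJ\|+\|\bu\|\le C\cD_{\rm tot}^{1/2}.
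\]
So $\vp(t)$ converges to some $\vp_\infty\in\cS$, and $w=\vp-\vp_\infty$ satisfies $\|w(t)\|_{H^1(\Omega)'}\le C\kappa(t)$. Adding the kinetic energy to both sides of the first inequality in \eqref{H1}, we obtain
\[
\frac12\min\{\rho_1,\rho_2\}\|\bu(t)\|^2+\frac12\|\nabla w(t)\|^2\le C\kappa(t)^2+C\kappa(t)\|\nabla w(t)\|
\]
for large $t$. On bounded time intervals the claim follows from the energy inequality.
\end{proof}

\appendix
\section{Some technical lemmas}

\subsection{A weighted gradient estimate}
The following is a well-known inequality of Lions--Villani type (cf.\ \cite{LV}).

\begin{lemma}\label{lem:LV}
If $v\in W$ and $|v|\le1$, then
\[
\int_{\{|v|<1\}}\frac{|\nabla v|^4}{(1-|v|)^2}\dx\le C\|\Delta v\|^2 .
\]
Consequently, $\|\chi_n'(v)|\nabla v|^2\|\le C\|\Delta v\|$ and $\chi_n'(v)|\nabla v|^2\to0$ in $L^2(\Omega)$.
\end{lemma}

\begin{proof}
Let $z=1\pm v+\ve$ with $\ve>0$. The field $z^{-1}|\nabla z|^2\nabla z$ belongs to $\mathbf W^{1,1}(\Omega)$ and has zero normal trace. The divergence theorem gives
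\[
\int_\Omega\frac{|\nabla z|^4}{z^2}\dx=\int_\Omega\frac{|\nabla z|^2\Delta z+2D^2z\nabla z\cdot\nabla z}z\dx\le4\|D^2v\|\Big(\int_\Omega\frac{|\nabla z|^4}{z^2}\dx\Big)^{\frac12}.
\]
We let $\ve\to0$ and use \eqref{interp}. The last assertion follows by dominated convergence.
\end{proof}

\subsection{A lemma on decay rates}
The next lemma is a discrete counterpart of \cite[Lemma 7.1]{FS}.

\begin{lemma}\label{lem:decay}
Let $0\le Z\in L^1(0,\infty)$, $Y(t)=\int_t^\infty Z\ds$, $\vartheta\in(0,\frac12]$ and $p=2(1-\vartheta)$. If $Y(n+1)^p\le C_0(Y(n)-Y(n+1))$ for all integers $n\ge n_0$, then
\[
Y(t)^{\frac1{2p}}+\int_t^\infty Z^{\frac12}\ds\le C\kappa(t)\qquad\forall\,t\ge0.
\]
\end{lemma}

\begin{proof}
Let $Y_n=Y(n)$. We may assume that $Y_n>0$ for all $n$. If $p=1$, then $Y_{n+1}\le\frac{C_0}{1+C_0}Y_n$. So $Y(t)\le Ce^{-2\lambda t}$ for some $\lambda>0$, and $\int_t^\infty Z^{1/2}\ds\le\sum_{j\ge0}Y(t+j)^{1/2}\le Ce^{-\lambda t}$.

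Let $p>1$ and $n\ge n_0$. If $Y_{n+1}\ge Y_n/2$, then
\[
Y_{n+1}^{1-p}-Y_n^{1-p}\ge(p-1)Y_n^{-p}(Y_n-Y_{n+1})\ge(p-1)2^{-p}C_0^{-1}.
\]
Otherwise the same difference is at least $(2^{p-1}-1)Y_{n_0}^{1-p}$. Hence $Y(t)\le C(1+t)^{-1/(p-1)}$. Since $\frac1p\ge2-p$ and $\frac{2-p}{2(p-1)}=\frac\vartheta{1-2\vartheta}$, we get $Y^{1/(2p)}\le C\kappa$. Moreover, for $t\ge1$,
\[
\int_t^\infty Z^{\frac12}\ds\le\sum_{j\ge0}\big(2^jt\,Y(2^jt)\big)^{\frac12}\le Ct^{-\frac{2-p}{2(p-1)}}\le C\kappa(t).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ex}}
For $\ve\in(0,1)$, let $(\vp_\ve,\bJ_\ve)$ be the energy solution of Remark \ref{rem:nondeg} with mobility $m_\ve=m+\ve$. Set $\mathbf j_\ve=\bJ_\ve/\sqrt{m_\ve(\vp_\ve)}$. By \eqref{EI} and \eqref{balance}, the families $\vp_\ve$, $\mathbf j_\ve$ and $\partial_t\vp_\ve$ are bounded in $L^\infty(0,\infty;H^1(\Omega))$, $L^2(0,\infty;\mathbf L^2(\Omega))$ and $L^2(0,\infty;H^1(\Omega)')$, respectively. The entropy density of $m_\ve$ is at most $G$, so \eqref{entineq} bounds $\vp_\ve$ in $L^2(0,T;W)$ for every $T$.

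By the Aubin--Lions--Simon lemma, along a sequence $\ve\to0$ and for every $T$,
\[
\vp_\ve\to\vp\quad\text{in }C([0,T];L^2(\Omega))\cap L^2(0,T;W^{1,4}(\Omega)),\text{ weakly in }L^2(0,T;W),\text{ and a.e.},
\]
and $\mathbf j_\ve\rightharpoonup\mathbf j$ in $L^2(0,\infty;\mathbf L^2(\Omega))$. Then $\bJ_\ve\rightharpoonup\bJ:=\sqrt{m(\vp)}\,\mathbf j$, which gives \eqref{balance}. Also, $\bJ$ vanishes where $m(\vp)=0$, and $\cD\le\|\mathbf j\|^2$.

For fixed $\chi$ and $\bxi$, the functions $\chi(\vp_\ve)/m_\ve(\vp_\ve)$ and $\chi(\vp_\ve)f''(\vp_\ve)$ converge boundedly a.e., and $\Div(\chi(\vp_\ve)\bxi)$ converges strongly in $L^2(\Omega\times(0,T))$. So we can pass to the limit in \eqref{flux}, integrated against a test function in time. Letting $(\chi,\bxi)$ range over a countable dense set, we see that $(\vp(t),\bJ(t))$ is admissible for a.e.\ $t$.

Finally, along a further subsequence, $E(\vp_\ve(s))\to E(\vp(s))$ for $s=0$ and for a.e.\ $s>0$. Moreover, $\vp_\ve(t)\rightharpoonup\vp(t)$ in $H^1(\Omega)$ for every $t$. Inequality \eqref{EI} follows by weak lower semicontinuity.\qed

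\begin{thebibliography}{99}

\bibitem{ADG} {\sc H.~Abels, D.~Depner, and H.~Garcke}, {\em Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities}, J. Math. Fluid Mech., 15 (2013), 453--480.

\bibitem{ADG2} {\sc H.~Abels, D.~Depner, and H.~Garcke}, {\em On an incompressible Navier--Stokes/Cahn--Hilliard system with degenerate mobility}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 30 (2013), 1175--1190.

\bibitem{AGG} {\sc H.~Abels, H.~Garcke, and G.~Gr\"un}, {\em Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities}, Math. Models Methods Appl. Sci., 22 (2012), 1150013.

\bibitem{AW} {\sc H.~Abels and M.~Wilke}, {\em Convergence to equilibrium for the Cahn--Hilliard equation with a logarithmic free energy}, Nonlinear Anal., 67 (2007), 3176--3193.

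\bibitem{BB} {\sc J.W.~Barrett and J.F.~Blowey}, {\em Finite element approximation of the Cahn--Hilliard equation with concentration dependent mobility}, Math. Comp., 68 (1999), 487--517.

\bibitem{BBD} {\sc E.~Beretta, M.~Bertsch, and R.~Dal Passo}, {\em Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation}, Arch. Ration. Mech. Anal., 129 (1995), 175--200.

\bibitem{BF} {\sc F.~Bernis and A.~Friedman}, {\em Higher order nonlinear degenerate parabolic equations}, J. Differential Equations, 83 (1990), 179--206.

\bibitem{Brezis} {\sc H.~Brezis}, {\em Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{CH1} {\sc J.W.~Cahn and J.E.~Hilliard}, {\em Free energy of a nonuniform system. I. Interfacial free energy}, J. Chem. Phys., 28 (1958), 258--267.

\bibitem{CH2} {\sc J.W.~Cahn and J.E.~Hilliard}, {\em Spinodal decomposition: a reprise}, Acta Metallurgica, 19 (1971), 151--161.

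\bibitem{CGGG} {\sc M.~Conti, P.~Galimberti, S.~Gatti, and A.~Giorgini}, {\em New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior}, Calc. Var. Partial Differential Equations, 64 (2025), Paper No. 87.

\bibitem{CGGGR} {\sc M.~Conti, P.~Galimberti, S.~Gatti, A.~Giorgini, and G.~Ricchi}, {\em On the dynamics of an unconstrained phase-field approximation of the Cahn--Hilliard equation}, arXiv:2611.40071 (2026).

\bibitem{CGGS} {\sc M.~Conti, S.~Gatti, A.~Giorgini, and G.~Schimperna}, {\em On the Cahn--Hilliard equation with nonlinear diffusion: the non-convex case}, J. Funct. Anal., 291 (2026), 111599.

\bibitem{CGR} {\sc M.~Conti, A.~Giorgini, and G.~Ricchi}, {\em Global weak solutions to the Cahn--Hilliard equation with degenerate mobility and singular diffusion}, arXiv:2608.06371 (2026).

\bibitem{Daf} {\sc C.M.~Dafermos}, {\em The second law of thermodynamics and stability}, Arch. Ration. Mech. Anal., 70 (1979), 167--179.

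\bibitem{EG} {\sc C.M.~Elliott and H.~Garcke}, {\em On the Cahn--Hilliard equation with degenerate mobility}, SIAM J. Math. Anal., 27 (1996), 404--423.

\bibitem{FS} {\sc E.~Feireisl and F.~Simondon}, {\em Convergence for semilinear degenerate parabolic equations in several space dimensions}, J. Dynam. Differential Equations, 12 (2000), 647--673.

\bibitem{GOPW} {\sc M.~Grasselli, B.~Ouyang, A.~Poiatti, and H.~Wu}, {\em The Cahn--Hilliard--Darcy--Forchheimer system with surfactant: existence and long-time behavior of global weak solutions}, arXiv:2603.22172 (2026).

\bibitem{GP} {\sc M.~Grasselli and A.~Poiatti}, {\em Convergence to equilibrium of weak solutions to the Cahn--Hilliard equation with non-degenerate mobility and singular potential}, arXiv:2510.17296 (2025).

\bibitem{LV} {\sc P.-L.~Lions and C.~Villani}, {\em R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci. Paris S\'er. I Math., 321 (1995), 1537--1541.

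\bibitem{Miranville} {\sc A.~Miranville}, {\em The Cahn--Hilliard Equation: Recent Advances and Applications}, SIAM, Philadelphia, 2019.

\bibitem{RH} {\sc P.~Rybka and K.-H.~Hoffmann}, {\em Convergence of solutions to Cahn--Hilliard equation}, Comm. Partial Differential Equations, 24 (1999), 1055--1077.

\bibitem{Sch} {\sc G.~Schimperna}, {\em Global attractors for Cahn--Hilliard equations with nonconstant mobility}, Nonlinearity, 20 (2007), 2365--2387.

\bibitem{SZ} {\sc G.~Schimperna and S.~Zelik}, {\em Existence of solutions and separation from singularities for a class of fourth order degenerate parabolic equations}, Trans. Amer. Math. Soc., 365 (2013), 3799--3829.

\end{thebibliography}

\end{document}
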